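\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
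\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\pd}{\partial}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the global well-posedness for the Q-tensor model in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Barbera, Murata, and Shibata on global solutions with small data for the Q-tensor model in $\R^N_+$, $N\ge2$, in the $L_p$-$L_q$ framework.
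The proof includes the linear theory, which was previously taken from two separate papers.
After the order parameter is eliminated, Ukai's transform turns the resolvent problem into a function of the Dirichlet Laplacian plus a term of finite rank in the normal variable.
This operator has an explicit inverse, which one energy inequality controls for all frequencies at once.
Neither characteristic roots nor asymptotics of a Lopatinski determinant are needed.
\end{abstract}

\section{Introduction}
The Beris--Edwards system \cite{BE} describes a nematic liquid crystal by a velocity $\bu$, a pressure $\fp$, and an order parameter $\bQ$ with values in the space $\bS_0$ of symmetric traceless $N\times N$ matrices.
We study it in $\R^N_+=\{(x',x_N)\mid x_N>0\}$, $N\ge2$, with boundary $\R^N_0$:
\begin{equation}\label{nonlinear0}
\left\{
\begin{aligned}
&\pd_t\bu+(\bu\cdot\nabla)\bu+\nabla\fp=\Delta\bu+\DV\mathbf T,\quad \dv\bu=0&&\text{in $\R^N_+$, $t>0$},\\
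&\pd_t\bQ+(\bu\cdot\nabla)\bQ-\mathbf S=\bH&&\text{in $\R^N_+$, $t>0$},\\
&\bu=0,\quad\pd_N\bQ=0&&\text{on $\R^N_0$, $t>0$},\\
&(\bu,\bQ)|_{t=0}=(\bu_0,\bQ_0)&&\text{in $\R^N_+$}.
\end{aligned}\right.
\end{equation}
Let $\bD=\bD\bu$ and $\bW$ be the symmetric and antisymmetric parts of $\nabla\bu$, and let $\widetilde\bQ=\bQ+\bI/N$. The tensors in \eqref{nonlinear0} are
\begin{align*}
\bH&=(\Delta-a)\bQ+\bP(\bQ),\qquad \bP(\bQ)=b\big(\bQ^2-\tr(\bQ^2)\bI/N\big)-c\tr(\bQ^2)\bQ,\\
\mathbf S&=(\xi\bD+\bW)\widetilde\bQ+\widetilde\bQ(\xi\bD-\bW)-2\xi\widetilde\bQ\tr(\bQ\nabla\bu),\\
\mathbf T&=2\xi\tr(\bH\bQ)\widetilde\bQ-\xi(\bH\widetilde\bQ+\widetilde\bQ\bH)-\nabla\bQ\odot\nabla\bQ+\bQ\bH-\bH\bQ,
\end{align*}
where $(\nabla\bQ\odot\nabla\bQ)_{jk}=\tr(\pd_j\bQ\,\pd_k\bQ)$ and $(\DV\mathbf T)_j=\sum_k\pd_kT_{jk}$.
We assume $a>0$, while $\xi$, $b$, and $c$ are arbitrary real numbers.

Weak solutions in the whole space were constructed by Paicu and Zarnescu \cite{PZ}.
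In bounded domains, strong solutions for general $\xi$ were obtained by Abels, Dolzmann, and Liu \cite{ADL} and by Hieber, Hussein, and Wrona \cite{HHW}.
The $L_p$-$L_q$ theory in $\R^N$ is due to Schonbek and Shibata \cite{SS} and to Murata and Shibata \cite{MS}.

In the half-space, Barbera and Murata proved the $\CR$-boundedness of the solution operators of the resolvent problem, for $\lambda$ away from the origin in \cite{BM} and near the origin in \cite{BM2025}.
They solve the system of ordinary differential equations in $x_N$ in terms of four characteristic roots, two of which may coincide, and estimate the Lopatinski determinant in several frequency regions.
From these two papers, Barbera, Murata, and Shibata \cite{BMS} deduced the global well-posedness for small data.
The later paper \cite{BGMS} treats the $L_2$-setting by energy methods, with a global result for $N=3$; it does not cover the theorem of \cite{BMS}.

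Our purpose is to prove the theorem of \cite{BMS} without using any result of \cite{BM,BM2025,BMS}.
With $\beta=2\xi/N$ and $\bU=(\bu,\bQ)$, the differential equations in \eqref{nonlinear0} read
\begin{equation}\label{nonlinear}
\left\{
\begin{aligned}
&\pd_t\bu-\Delta\bu+\nabla\fp+\beta\DV(\Delta-a)\bQ=\bff(\bU),\quad\dv\bu=0,\\
&\pd_t\bQ-\beta\bD\bu-(\Delta-a)\bQ=\bG(\bU),
\end{aligned}\right.
\end{equation}
where
\begin{align*}
\bff(\bU)&=-(\bu\cdot\nabla)\bu+\DV\big[2\xi\tr(\bH\bQ)\widetilde\bQ-(1+\xi)\bH\bQ+(1-\xi)\bQ\bH-\nabla\bQ\odot\nabla\bQ-\beta\bP(\bQ)\big],\\
\bG(\bU)&=-(\bu\cdot\nabla)\bQ+(\xi\bD+\bW)\bQ+\bQ(\xi\bD-\bW)-2\xi\widetilde\bQ\tr(\bQ\nabla\bu)+\bP(\bQ).
\end{align*}
The main difficulty is the resolvent problem for the left-hand side, and we treat it as follows.
First, we eliminate $\bQ$ by the Neumann resolvent.
Second, we parametrize the solenoidal fields by $N-1$ unconstrained functions, which removes the pressure.
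The resulting operator is $(I+\Gamma K)L_0$, where $L_0$ is inverted by odd reflection, $\Gamma$ is a tangential multiplier, and $K^2=gK$ for a scalar tangential multiplier $g$.
It therefore suffices to invert the matrix $I+g\Gamma$, and the energy inequality gives a uniform bound for its inverse.
We consider only $\Re\lambda\ge0$ and homogeneous boundary conditions. This is less than \cite{BM,BM2025} obtain, but it is all that the theorem requires.

Several ingredients are known.
The parametrization is that of Ukai \cite{U}; see \cite{BG} for a recent use in the Stokes resolvent problem.
The elimination of $\bQ$ and the energy identity appear in \cite[Section 2.2]{BM}, where they give uniqueness for the system in $x_N$. Related structure is exploited in \cite{HHW} and, for the Ericksen--Leslie system, in \cite{HP}.
The inversion formula is the Sherman--Morrison--Woodbury identity \cite{Ha}.
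The function spaces, the multiplication of the equation by a time weight, and the scheme of the nonlinear estimates come from \cite{BMS}.
What we add is the finite-rank identity and the uniform bound for $(I+g\Gamma)^{-1}$, together with a shorter passage from the resolvent to the nonlinear problem.

Section \ref{sec:main} states the theorem and the standard tools.
Section \ref{sec:mr} contains the linear theory, Section \ref{sec:weight} the weighted estimates, and Section \ref{sec:global} the fixed point argument.

\section{Main Theorem}\label{sec:main}
\subsection{Notation and function spaces}
Spaces are taken over $\R^N_+$ unless another set is indicated, and $1<q<\infty$.
We write $\|\cdot\|_q$ for the norm of $L_q$, $H^m_q$ for the Sobolev spaces, and $\dot H^1_q$ for the functions with gradient in $L_q$, modulo constants.
Functions are complex-valued in Section \ref{sec:mr}, and the products $\cdot$ and $:$ are bilinear. Set
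\[
Y_q=\{z\in H^2_q\mid z=0\text{ on }\R^N_0\},\qquad
J_q=\{\bu\in L_q^N\mid\text{the zero extension of $\bu$ is solenoidal in $\R^N$}\}.
\]
The Helmholtz projection $\BP:L_q^N\to J_q$ is bounded and independent of $q$. Its kernel is $\nabla\dot H^1_q$, which is also the annihilator of $J_{q'}$ \cite[Section III.1]{G}.

To $\bU=(\bu,\bQ)$ we always associate $\bw=(\bu,\nabla\bQ)$. Define
\begin{align*}
\CX_q&=J_q\times\dot H^1_q(\R^N_+;\bS_0),&\|\bU\|_{\CX_q}&=\|\bw\|_q,\\
\CD(\CA_q)&=\{\bU\in\CX_q\mid\bw\in H^2_q,\ \bu=0\text{ and }\pd_N\bQ=0\text{ on }\R^N_0\},&\|\bU\|_{\CD(\CA_q)}&=\|\bw\|_{H^2_q},
\end{align*}
and
\[
\CA_q\bU=\big(\BP[\Delta\bu-\beta\DV(\Delta-a)\bQ],\ \beta\bD\bu+(\Delta-a)\bQ\big),\qquad
\CD_{q,p}=(\CX_q,\CD(\CA_q))_{1-1/p,p}.
\]

\subsection{Main Theorem}
Let $0<\theta<1/2$, and fix exponents with
\begin{equation}\label{condi}
\frac1{q_0}=\frac{1+2\theta}N,\quad\frac1{q_1}=\frac{1+\theta}N,\quad\frac1{q_2}=\frac\theta N,\quad0<\frac1p<\frac\theta2.
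\end{equation}
Then $1<q_0<q_1<N<q_2$, $1/q_0=1/q_1+1/q_2$, and $1/q_2=1/q_1-1/N$.
By Sobolev's inequality, each class in $\dot H^1_{q_1}$ contains exactly one function in $L_{q_2}$, and $\bQ$ always denotes this representative. Set
\begin{align*}
\CI&=\|\bU_0\|_{\CD_{q_1,p}}+\|\bU_0\|_{\CD_{q_2,p}}+\|\bU_0\|_{\CX_{q_0}},\\
E(\bU)&=\sum_{i=1}^2\Big(\|(1+t)(\pd_t\bw,\nabla^2\bw,\nabla\bQ)\|_{L_p(\R_+,L_{q_i})}+\|\bw\|_{L_p(\R_+,L_{q_i})}+\|\bw\|_{L_\infty(\R_+,L_{q_i})}\Big).
\end{align*}

\begin{thm}\label{thm:global}
Let $N\ge2$ and assume \eqref{condi}. There are $\sigma_0,C>0$ with the following property.
If $0<\sigma\le\sigma_0$ and $\bU_0=(\bu_0,\bQ_0)\in\CD_{q_1,p}\cap\CD_{q_2,p}\cap\CX_{q_0}$ satisfies $\CI\le\sigma^2$, then \eqref{nonlinear0} has a unique solution $(\bu,\bQ,\nabla\fp)$ such that
\[
\bw\in H^1_p(\R_+,L_{q_i})\cap L_p(\R_+,H^2_{q_i}),\quad\nabla\fp\in L_p(\R_+,L_{q_i})\quad(i=1,2),\qquad E(\bU)\le\sigma.
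\]
Moreover, $\|(1+t)\nabla\fp\|_{L_p(\R_+,L_{q_i})}\le C\sigma$ for $i=1,2$.
\end{thm}

\begin{remark}
This is \cite[Theorem 2.1]{BMS}. The definition of $J_q$ given there imposes no condition on the normal trace, but this does not enlarge the class of data.
Indeed, the domain $\CD(\CA_q)$ and its norm are the same, and the domain lies in our closed subspace $\CX_q$. Since $p<\infty$, the interpolation space $\CD_{q,p}$ is then also the same.
Finally, $J_{q_1}\cap L_{q_0}^N\subset J_{q_0}$.
\end{remark}

\subsection{Preliminary}
Let $\Lambda=\{\lambda\in\C\setminus\{0\}\mid\Re\lambda\ge0\}$.
A family of operators is \emph{$\CR$-bounded} if
\[
\int_0^1\Big\|\sum_jr_j(s)T_jx_j\Big\|^q\,ds\le C\int_0^1\Big\|\sum_jr_j(s)x_j\Big\|^q\,ds
\]
for all finite choices of members $T_j$ and vectors $x_j$, where $r_j$ are the Rademacher functions.
The notion does not depend on $q$, implies uniform boundedness, and is preserved by sums and compositions.
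All families below are indexed by $\lambda\in\Lambda$, and constants are independent of $\lambda$.

Let $\CM_n$ be the algebra of scalar or matrix symbols $m(\lambda,\eta)$, smooth in $\eta\in\R^n\setminus\{0\}$, such that $|\pd_\eta^\alpha m|\le C_\alpha|\eta|^{-|\alpha|}$ for all $\alpha$.
If $m\in\CM_n$ and $m^{-1}$ is bounded, then $m^{-1}\in\CM_n$.
We use two general theorems.

\begin{thm}[{\cite[Theorem 3.3]{ES}}]\label{mikhlin}
If $m\in\CM_n$, then the Fourier multipliers with symbols $m(\lambda,\cdot)$ form an $\CR$-bounded family on $L_q(\R^n)$.
\end{thm}

By Fubini's theorem, a symbol in $\CM_{N-1}$, acting in $x'$, also gives an $\CR$-bounded family on $L_q(\R^N_+)$. We denote such a multiplier and its symbol by the same letter.

\begin{thm}[Weis]\label{weis}
Let $1<p<\infty$, and let $X$ be a closed subspace of an $L_q$ space. Let $\CA$ be an operator in $X$ whose resolvent set contains $\Lambda$ and for which $\lambda(\lambda-\CA)^{-1}$ is $\CR$-bounded.
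Then $\CA$ generates an analytic $C_0$-semigroup with $\|e^{t\CA}\|+t\|\CA e^{t\CA}\|\le C$.
For $\bU_0\in(X,\CD(\CA))_{1-1/p,p}$ and $\bF\in L_p(\R_+,X)$, the function
\begin{equation}\label{duhamel}
\bU(t)=e^{t\CA}\bU_0+\int_0^te^{(t-s)\CA}\bF(s)\,ds
\end{equation}
is the only solution of $\pd_t\bU=\CA\bU+\bF$, $\bU(0)=\bU_0$, that belongs to $H^1_p((0,T),X)\cap L_p((0,T),\CD(\CA))$ for all $T<\infty$. It satisfies
\[
\|(\pd_t\bU,\CA\bU)\|_{L_p(\R_+,X)}\le C\big(\|\bU_0\|_{(X,\CD(\CA))_{1-1/p,p}}+\|\bF\|_{L_p(\R_+,X)}\big).
\]
\end{thm}

The generation statement is classical, $X$ being reflexive. The estimate is \cite[Theorem 4.2]{W} for $\bU_0=0$. For $\bF=0$ it follows from \cite[Proposition 2.2.2]{L} on $(0,1)$ and from $\|\CA e^{t\CA}\|\le C/t$ on $(1,\infty)$.

\section{Maximal regularity}\label{sec:mr}
The goal of this section is the following theorem.

\begin{thm}\label{thm:mr}
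Let $1<q<\infty$. Then $\CA_q$ satisfies the hypotheses of Theorem \ref{weis} in $\CX_q$, and
\begin{equation}\label{elliptic}
\|(\nabla^2\bw,\nabla\bQ)\|_q\le C\|\CA_q\bU\|_{\CX_q}\qquad(\bU\in\CD(\CA_q)).
\end{equation}
The semigroups for different $q$ agree on the intersections of the spaces, and they preserve real functions.
\end{thm}

\subsection{Operators defined by reflection}
For $\lambda\in\Lambda$ and $\eta=(\eta',\eta_N)\in\R^N$, set $\nu=1+\beta^2/2$ and
\begin{gather*}
A=|\eta'|,\qquad B=\sqrt{\lambda+a+A^2},\qquad\rho=\lambda+a+|\eta|^2=B^2+\eta_N^2,\\
\mu=1-\frac\lambda\rho=\frac{a+|\eta|^2}{\rho},\qquad\ell=\lambda+\Big(1+\frac{\beta^2}2\mu\Big)|\eta|^2.
\end{gather*}
Since $\Re\lambda\ge0$, we have $|\arg B|\le\pi/4$, $A\le|B|\le|A+B|$, $|\rho|\simeq|\lambda|+1+|\eta|^2\simeq|B|^2+\eta_N^2$, and
\begin{equation}\label{mu}
\Re\mu\ge0,\qquad|\mu|\le1.
\end{equation}
We will use the following observation twice:
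\begin{equation}\label{obs}
\text{if }\ \Re\tau\ge0,\ \ \Re\omega\ge s\ge0,\ \ |\omega|\le\nu s,\quad\text{then}\quad|\tau|+s\le(2+\nu)|\tau+\omega|.
\end{equation}
It holds because $s\le\Re(\tau+\omega)$ and $|\tau|\le|\tau+\omega|+\nu s$. In particular,
\[
(2+\nu)^{-1}(|\lambda|+|\eta|^2)\le|\ell|\le\nu(|\lambda|+|\eta|^2).
\]
Differentiation now shows that $|\pd^\alpha_\eta m|\le C_\alpha|m||\eta|^{-|\alpha|}$ for $m=\rho$, and then for $m=\ell$. The same inequality in the variable $\eta'$ holds for $m=A$, $B$, and $A+B$.
This property passes to products and quotients. Hence
\begin{equation}\label{symbols}
\frac{(1,\lambda,\eta_j\eta_k)}\rho,\ \frac{(\lambda,\eta_j\eta_k)}\ell\in\CM_N,\qquad
\frac{\eta'}A,\ \frac AB,\ \frac A{A+B}\in\CM_{N-1}.
\end{equation}

Let $R_+$ and $R_-$ be the Neumann and Dirichlet realizations of $(\lambda+a-\Delta)^{-1}$. They are obtained by applying the multiplier $1/\rho$ to the even and the odd extension, respectively.
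Applied to even extensions, the multiplier $\mu$ gives the operator $M=I-\lambda R_+$. Applied to odd extensions, $\ell$ gives
\[
L_0=\lambda-\nu\Delta+\tfrac12\beta^2\lambda\Delta R_-.
\]
By \eqref{symbols} and Theorem \ref{mikhlin}, $L_0:Y_q\to L_q$ is bijective and
\begin{equation}\label{Rbdd}
(1,\lambda,\nabla^2)R_\pm\quad\text{and}\quad(\lambda,\nabla^2)L_0^{-1}\quad\text{are $\CR$-bounded on $L_q$.}
\end{equation}
The operator $R_+$ also acts on $\dot H^1_q$, because the even extensions are tempered distributions and constants are mapped to constants. For $\phi\in\dot H^1_q$,
\begin{equation}\label{commute}
\pd_jR_+\phi=R_+\pd_j\phi\quad(j<N),\qquad\pd_NR_+\phi=R_-\pd_N\phi,
\end{equation}
and $R_+\phi$ is the only solution of $(\lambda+a-\Delta)\psi=\phi$ with $\nabla\psi\in H^2_q$ and $\pd_N\psi=0$ on $\R^N_0$.

\subsection{Ukai's transform}
From now on in this section, functions on $\R^N_+$ are identified with their zero extensions. For $y\in\C^{N-1}$, $\eta'\ne0$, and $\Re s\ge0$, define
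\[
V(\eta',s)y=\Big(y-\frac{\eta'(\eta'\cdot y)}{A(A+s)},\ -\frac{i\eta'\cdot y}{A+s}\Big)\in\C^N.
\]
The matrix $V(\eta',i\eta_N)$ maps $y$ to $(y,0)$ if $\eta'\cdot y=0$, and it maps $\eta'/A$ to the unit vector $i(\eta_N\eta'/A,-A)/(A+i\eta_N)$. Therefore
\begin{equation}\label{isometry}
V(\eta',i\eta_N)\ \text{ is an isometry of $\C^{N-1}$ onto }\{v\in\C^N\mid\eta\cdot v=0\}.
\end{equation}
Let $\CV$ be the Fourier multiplier with symbol $V(\eta',i\eta_N)$.

\begin{lem}\label{lem:ukai}
The operator $\CV$ is an isomorphism of $L_q^{N-1}$ onto $J_q$. It maps $Y_q^{N-1}$ onto $Y_q^N\cap J_q$, and $\|\nabla^2\CV z\|_q\le C\|\nabla^2z\|_q$ for $z\in Y_q^{N-1}$.
\end{lem}

\begin{proof}
Since
\[
\frac A{A+i\eta_N}=\sum_{j<N}\Big(\frac{\eta_j^2}{|\eta|^2}-i\,\frac{\eta_j}A\,\frac{\eta_j\eta_N}{|\eta|^2}\Big),
\]
$\CV$ is a polynomial in the Riesz transforms in $x$ and in $x'$. So it is bounded on $L_q(\R^N)$.
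The factor $1/(A+i\eta_N)$ acts as convolution in $x_N$ with $e^{-Ax_N}1_{\{x_N>0\}}$, so $\CV$ preserves support in $\{x_N\ge0\}$. By \eqref{isometry}, it maps $L_q^{N-1}$ into $J_q$.

Let $S$ be the tangential multiplier $i\eta'/A$, and put $\CZ\bu=\bu'+Su_N$, where $\bu=(\bu',u_N)$. The definition of $V$ gives $\CZ\CV=I$.
By \eqref{isometry}, it follows that $\CV\CZ P=P$, where $P$ is the multiplier $I-\eta\otimes\eta/|\eta|^2$. Since $P\bu=\bu$ for $\bu\in J_q$, the operator $\CZ$ is the inverse of $\CV$ on $J_q$.
As it acts only in $x'$, it maps $Y_q^N$ into $Y_q^{N-1}$.

Conversely, let $z\in Y_q^{N-1}$ and $\bu=\CV z$. Then $z\in H^1_q(\R^N)$, so $\bu\in H^1_q(\R^N)$, and $\bu$ has zero trace because it vanishes for $x_N<0$.
For $j<N$ and any $k$, we have $\pd_j\pd_k\bu=\CV\pd_j\pd_kz$. The remaining second derivatives in $\R^N_+$ are given by $\pd_N^2u_N=-\sum_{j<N}\pd_j\pd_Nu_j$ and $\pd_N^2\bu'=\pd_N^2z-S\pd_N^2u_N$.
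\end{proof}

Let $\CV^*:L_q^N\to L_q^{N-1}$ be the adjoint of $\CV:L_{q'}^{N-1}\to L_{q'}^N$. Since the range of the latter is $J_{q'}$,
\begin{equation}\label{kernel}
\BP\bh=0\iff\CV^*\bh=0.
\end{equation}

\subsection{The reduced operator}
Eliminating $\bQ$ from the resolvent problem will lead to the bounded operator
\[
L=\CV^*\big(\lambda-\Delta-\beta^2\DV M\bD\big)\CV:\ Y_q^{N-1}\to L_q^{N-1}.
\]

\begin{lem}\label{lem:L}
The operator $L$ is bijective, its inverse does not depend on $q$, and $(\lambda,\nabla^2)L^{-1}$ is $\CR$-bounded on $L_q^{N-1}$.
\end{lem}

\begin{proof}
In Steps 1--3, we take the Fourier transform in $x'$ and fix $\eta'\ne0$. Thus all operators act on functions of $x_N>0$, $\nabla=(i\eta',\pd_N)$, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L_2(\R_+)$. Put
\[
e_B(x_N)=e^{-Bx_N},\qquad\la\phi\ra=\int_0^\infty e^{-Bx_N}\phi(x_N)\,dx_N.
\]
Let $R$ be the convolution with $e^{-B|x_N|}/(2B)$, that is, the multiplier $1/\rho$ on the whole line. By reflection,
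\begin{equation}\label{image}
R_\pm\phi=R\phi\pm\frac{\la\phi\ra}{2B}e_B\qquad(x_N>0).
\end{equation}

\emph{Step 1: $L-L_0$ has finite rank.}
Let $z,\zeta\in H^2_2(\R_+)^{N-1}$ vanish at $0$, and put $\bu=\CV z$, $\bv=\CV\zeta$. By \eqref{isometry} and Plancherel's theorem on the line,
\begin{equation}\label{plancherel}
(\bu,\bv)=(z,\zeta),\quad2(\bD\bu,\bD\bv)=(\nabla\bu,\nabla\bv)=(\nabla z,\nabla\zeta),\quad2(R\bD\bu,\bD\bv)=(\nabla Rz,\nabla\zeta).
\end{equation}
Integration by parts gives
\begin{align}
(Lz,\zeta)&=\lambda(z,\zeta)+(\nabla z,\nabla\zeta)+\beta^2(M\bD\bu,\bD\bv)\label{form}\\
&=\lambda(z,\zeta)+\nu(\nabla z,\nabla\zeta)-\beta^2\lambda(R_+\bD\bu,\bD\bv),\nonumber\\
(L_0z,\zeta)&=\lambda(z,\zeta)+\nu(\nabla z,\nabla\zeta)-\tfrac12\beta^2\lambda(\nabla R_-z,\nabla\zeta).\nonumber
\end{align}
We subtract and insert \eqref{image}. The terms containing $R$ cancel by \eqref{plancherel}. Since $\Delta e_B=(B^2-A^2)e_B$, what remains is
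\begin{equation}\label{difference}
((L-L_0)z,\zeta)=\frac{\beta^2\lambda}{4B}\Big\{(B^2-A^2)\la z\ra\cdot\la\bar\zeta\ra-2\la\bD\bu\ra:\la\overline{\bD\bv}\ra\Big\}.
\end{equation}
Now $\la\cdot\ra$ is the Laplace transform at the point $B$, which turns convolutions into products. Hence $\la\bu\ra=V(\eta',B)\la z\ra$. Also $\la\pd_N\bu\ra=B\la\bu\ra$, because $\bu(0)=0$. Complex conjugation replaces $\eta'$ by $-\eta'$ in $\bD$ and $\CV$. Therefore
\[
\la\bD\bu\ra=B\,\Theta(\eta')\la z\ra,\qquad\la\overline{\bD\bv}\ra=B\,\Theta(-\eta')\la\bar\zeta\ra,
\]
where $\Theta(\eta')y=\sym\big[(i\eta'/B,1)\otimes V(\eta',B)y\big]$ and $\sym$ denotes the symmetric part.
Define the $(N-1)\times(N-1)$ matrix $\Gamma$ by
\[
\Gamma y\cdot\tilde y=\frac{\beta^2}4\Big\{\Big(1-\frac{A^2}{B^2}\Big)y\cdot\tilde y-2\,\Theta(\eta')y:\Theta(-\eta')\tilde y\Big\}.
\]
Its entries are polynomials in $\eta'/A$, $A/B$, and $A/(A+B)$, so $\Gamma\in\CM_{N-1}$ by \eqref{symbols}.
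Identity \eqref{difference} says that $(L-L_0)z=\lambda B\,\Gamma\la z\ra e_B$. By \eqref{image}, $B\la z\ra e_B=\pd_N^2(R_+-R_-)z$. We have proved that
\begin{equation}\label{factor}
LL_0^{-1}=I+\Gamma K,\qquad K=\pd_N^2(R_+-R_-)\,\lambda L_0^{-1}.
\end{equation}

\emph{Step 2: the operator $K$.}
Since $K\phi=\lambda B\la L_0^{-1}\phi\ra e_B$, we have
\begin{equation}\label{K2}
Ke_B=ge_B,\qquad K^2=gK,\qquad\text{where }g=\lambda B\la L_0^{-1}e_B\ra.
\end{equation}
The odd extension of $e_B$ has Fourier transform $-2i\eta_N/\rho$. Parseval's formula thus gives
\[
g=\frac1\pi\int_\R\frac{B\eta_N^2}{\rho^2}\,\frac\lambda\ell\,d\eta_N.
\]
By the estimates preceding \eqref{symbols} and $|\eta|\ge A$, the derivative $\pd_{\eta'}^\alpha$ of the integrand is bounded by $C_\alpha A^{-|\alpha|}|B|/(|B|^2+\eta_N^2)$. Integrating, we obtain $g\in\CM_{N-1}$.

\emph{Step 3: the energy inequality.}
By \eqref{mu} and Plancherel's theorem for the even extension, $(M\bD\bu,\bD\bu)$ has nonnegative real part, and its modulus is at most $\|\bD\bu\|^2=\frac12\|\nabla z\|^2$. So \eqref{form} and \eqref{obs} give
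\begin{equation}\label{energy}
|\lambda|\|z\|^2+\|\nabla z\|^2\le(2+\nu)|(Lz,z)|.
\end{equation}
Take $z=\phi y$, where $\phi=L_0^{-1}e_B\ne0$ and $y\in\C^{N-1}$. By \eqref{factor} and \eqref{K2}, $Lz=e_B(I+g\Gamma)y$. Hence
\[
(Lz,z)=(L_0\phi,\phi)\,\big((I+g\Gamma)y\cdot\bar y\big).
\]
The upper bound for $\ell$ gives $|(L_0\phi,\phi)|\le\nu(|\lambda|\|\phi\|^2+\|\nabla\phi\|^2)$. The left-hand side of \eqref{energy} equals $|y|^2(|\lambda|\|\phi\|^2+\|\nabla\phi\|^2)$. Cancelling the common factor, we find
\[
|y|\le\nu(2+\nu)\,|(I+g\Gamma)y|\qquad\text{for all $\lambda\in\Lambda$ and $\eta'\ne0$}.
\]
Consequently $(I+g\Gamma)^{-1}\in\CM_{N-1}$.

\emph{Step 4: inversion.}
The operators in \eqref{factor} and \eqref{K2} are bounded on every $L_q(\R^N_+)$. The identities $LL_0^{-1}=I+\Gamma K$ and $K^2=gK$ hold on $L_2$ by the steps above, and hence on $L_q$ by density.
The scalar operator $K$ commutes with tangential multipliers. Multiplying out, we see that $I-(I+g\Gamma)^{-1}\Gamma K$ is a two-sided inverse of $I+\Gamma K$. Thus $L$ is bijective and
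\[
L^{-1}=L_0^{-1}\big(I-(I+g\Gamma)^{-1}\Gamma K\big).
\]
The families $(\lambda,\nabla^2)L_0^{-1}$ and $K$ are $\CR$-bounded by \eqref{Rbdd}, and $(I+g\Gamma)^{-1}\Gamma$ is $\CR$-bounded by Theorem \ref{mikhlin}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mr}}
Let $\lambda\in\Lambda$ and $(\bff,\bG)\in\CX_q$. We solve $(\lambda-\CA_q)\bU=(\bff,\bG)$ for $\bU\in\CD(\CA_q)$.
The second component, together with the Neumann condition, is equivalent to
\begin{equation}\label{Q}
\bQ=R_+(\beta\bD\bu+\bG).
\end{equation}
This function takes values in $\bS_0$ because $\dv\bu=0$, and it satisfies $(a-\Delta)\bQ=M(\beta\bD\bu+\bG)$.
By Lemma \ref{lem:ukai}, the admissible velocities are exactly $\bu=\CV z$ with $z\in Y_q^{N-1}$. By \eqref{kernel}, the first component is then equivalent to
\begin{equation}\label{z}
Lz=\CV^*(\bff+\beta\DV M\bG).
\end{equation}
Lemma \ref{lem:L} therefore gives a unique solution $\bU$.

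By \eqref{Rbdd} and \eqref{commute}, the map from $(\bff,\bG)\in\CX_q$ to the right-hand side of \eqref{z} is $\CR$-bounded with values in $L_q$.
By Lemmas \ref{lem:L} and \ref{lem:ukai}, so is the map to $(\lambda\bu,\nabla^2\bu)$.
By \eqref{Q}, \eqref{commute}, and \eqref{Rbdd}, so is the map to $(1,\lambda,\nabla^2)\nabla\bQ$.
In particular, $\lambda(\lambda-\CA_q)^{-1}$ is $\CR$-bounded on $\CX_q$, which $\bU\mapsto\bw$ identifies with a closed subspace of an $L_q$ space.
We also get $\|(\nabla^2\bw,\nabla\bQ)\|_q\le C\|(\lambda-\CA_q)\bU\|_{\CX_q}$, and \eqref{elliptic} follows as $\lambda\downarrow0$. Thus the norm of $\CD(\CA_q)$ is equivalent to the graph norm.
Finally, the solution formulas do not depend on $q$, and $\CA_q$ commutes with complex conjugation. This proves the last assertion.\qed

\section{Weighted estimates}\label{sec:weight}
From here on, functions are real, \eqref{condi} is assumed, and we write $\CA$ for $\CA_q$. Let $\CX=\CX_{q_0}\cap\CX_{q_1}\cap\CX_{q_2}$. Let $\BF$ be the space with norm $\|\bF\|_\BF=\|(1+t)\bF\|_{L_p(\R_+,\CX)}$, and let
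\[
\BE=\Big\{\bU\in\bigcap_{i=1}^2H^1_p(\R_+,\CX_{q_i})\cap L_p(\R_+,\CD(\CA_{q_i}))\ \Big|\ E(\bU)<\infty\Big\}.
\]
This is a Banach space with norm $E$.

\begin{thm}\label{thm:weight}
If $\bU_0\in\CD_{q_1,p}\cap\CD_{q_2,p}\cap\CX_{q_0}$ and $\bF\in\BF$, then the problem $\pd_t\bU=\CA\bU+\bF$, $\bU(0)=\bU_0$, has a unique solution $\bU\in\BE$, and $E(\bU)\le C(\CI+\|\bF\|_\BF)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:mr}, formula \eqref{duhamel} gives the unique solution in both $\CX_{q_1}$ and $\CX_{q_2}$.
Fix $i\in\{1,2\}$ and put $\kappa=N(1/q_0-1/q_i)\in\{\theta,1+\theta\}$.
The Gagliardo--Nirenberg inequality $\|\bw\|_{q_i}\le C\|\bw\|_{q_0}^{1-\kappa/2}\|\nabla^2\bw\|_{q_0}^{\kappa/2}$, estimate \eqref{elliptic}, and analyticity in $\CX_{q_0}$ show that $e^{t\CA}:\CX_{q_0}\to\CX_{q_i}$ has norm at most $Ct^{-\kappa/2}$.
For $t\le1$ we use instead the boundedness of the semigroup on $\CX_{q_i}$. Thus
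\[
\|e^{t\CA}\|_{\CX\to\CX_{q_i}}\le C(1+t)^{-\theta/2}.
\]
The right-hand side belongs to $L_p(\R_+)\cap L_\infty(\R_+)$, because $p\theta>2$. H\"older's inequality gives $\|\bF\|_{L_1(\R_+,\CX)}\le C\|\bF\|_\BF$. Young's inequality applied to \eqref{duhamel} now yields
\begin{equation}\label{low}
\|\bU\|_{L_p(\R_+,\CX_{q_i})}+\|\bU\|_{L_\infty(\R_+,\CX_{q_i})}\le C(\CI+\|\bF\|_\BF).
\end{equation}
The function $(1+t)\bU$ solves the same problem with force $(1+t)\bF+\bU$. By Theorem \ref{weis} and \eqref{low},
\[
\|(1+t)(\pd_t\bU,\CA\bU)\|_{L_p(\R_+,\CX_{q_i})}\le C(\CI+\|\bF\|_\BF).
\]
Together with \eqref{elliptic} and \eqref{low}, this bounds every term of $E(\bU)$.
\end{proof}

\section{Global well-posedness}\label{sec:global}
We first estimate the nonlinear terms. Write $\|\cdot\|_*=\|\cdot\|_{q_1}+\|\cdot\|_{q_2}$.
For $\phi\in L_{q_2}$, Sobolev's inequality and the embedding $H^1_{q_2}\subset L_\infty$ give $\|\phi\|_{q_2}+\|\phi\|_\infty\le C\|\nabla\phi\|_*$. Since $1/q_0=1/q_1+1/q_2$, H\"older's inequality yields
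\begin{equation}\label{product}
\|\phi\psi\|_r\le C\|\nabla\phi\|_*\|\psi\|_*\qquad(r=q_0,q_1,q_2).
\end{equation}

Expanding the derivatives, we see that each component of $\bff(\bU)$ and $\nabla\bG(\bU)$ is a linear combination of monomials $\bQ^k\phi\psi$. Here $\bQ^k$ is a product of $k\le3$ entries of $\bQ$, and $(\phi,\psi)$ is a pair of components of
\[
(\nabla\bw,\bw),\qquad(\bQ,\nabla^2\bw),\qquad\text{or}\qquad(\bQ,\nabla\bQ).
\]
By \eqref{product}, the $L_r$ norm of such a monomial is at most $C\|\nabla\bQ\|_*^k\|\nabla\phi\|_*\|\psi\|_*$.
In each of the three cases, one of the last two factors is bounded by $\|(\nabla^2\bw,\nabla\bQ)\|_*$, which we estimate in $L_p(\R_+)$ with the weight $1+t$.
All other factors are bounded by $\|\bw\|_*$, which we estimate in $L_\infty(\R_+)$.
The same argument applies when the factors come from different elements of $\BE$. Thus each monomial is a bounded multilinear map on $\BE$, of degree between $2$ and $5$, with values in the weighted space $L_p(\R_+,L_r)$.

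The matrix $\bG(\bU)$ is symmetric, and its trace is $2\xi\tr(\bD\bQ)-2\xi\tr(\bQ\nabla\bu)=0$.
Consequently $\bF(\bU)=(\BP\bff(\bU),\bG(\bU))$ belongs to $\BF$. If $E(\bU),E(\bU')\le\sigma\le1$, then
\begin{equation}\label{est:nonlinear}
\begin{gathered}
\|\bF(\bU)\|_\BF+\sum_{i=1}^2\|(1+t)\bff(\bU)\|_{L_p(\R_+,L_{q_i})}\le C\sigma^2,\\
\|\bF(\bU)-\bF(\bU')\|_\BF\le C\sigma E(\bU-\bU').
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For $\bU$ in the closed ball of radius $\sigma$ in $\BE$, let $\Phi(\bU)$ be the solution given by Theorem \ref{thm:weight} with data $\bU_0$ and $\bF(\bU)$. By \eqref{est:nonlinear} and $\CI\le\sigma^2$,
\[
E(\Phi(\bU))\le C_1\sigma^2,\qquad E(\Phi(\bU)-\Phi(\bU'))\le C_1\sigma E(\bU-\bU').
\]
If $\sigma\le\sigma_0=\min\{1,1/(2C_1)\}$, then $\Phi$ is a contraction of the ball into itself. Let $\bU$ be its fixed point, and define the pressure by
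\[
\nabla\fp=(I-\BP)\big[\Delta\bu-\beta\DV(\Delta-a)\bQ+\bff(\bU)\big].
\]
Then the first equation of \eqref{nonlinear} holds. The weighted bound for $\nabla\fp$ follows from $E(\bU)\le\sigma$ and \eqref{est:nonlinear}.

The second equation of \eqref{nonlinear} holds in $\dot H^1_{q_1}$, that is, up to a function of $t$ alone.
However, all its terms belong to $L_{q_2}$ for almost every $t$. Indeed, $\bQ\in H^1_p(\R_+,L_{q_2})$ by Sobolev's inequality, and $\bw(t)\in H^2_{q_2}$, so that $\bu(t)$ and $\bQ(t)$ are bounded.
Hence that function of $t$ vanishes, and $(\bu,\bQ,\nabla\fp)$ solves \eqref{nonlinear0}.

Conversely, every solution in the class of the theorem belongs to the ball. Applying $\BP$ to the first equation shows that it is a fixed point of $\Phi$. It therefore equals $\bU$, and the first equation determines $\nabla\fp$.
\end{proof}

\end{document}
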